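\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hatL}{\widehat L}
\newcommand{\FW}{F\Omega}
\newcommand{\gl}{\mathrm{gl}_1}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Coker}{Coker}
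\DeclareMathOperator{\Defo}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ks}{ks}
\newcommand{\HHom}{\underline\Hom}

\begin{document}

\title{Duality and Spectral Deformations of $p$-Divisible Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the cotangent complex of the moduli of $p$-divisible groups over $E_\infty$-ring spectra in terms of a group and its dual. From this formula we determine the first higher homotopy group of Lurie's spectral deformation ring, for every $p$-divisible group and every prime. It lies in degree $2p-3$ and classifies the first order liftings of Frobenius along which both $F$ and $V$ lift.
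\end{abstract}

\maketitle

\section*{Introduction}

Let $G_0$ be a $p$-divisible group over an algebraically closed field $k$ of characteristic $p$, and let $G$ be its universal deformation. It is defined over a power series ring $B$ over $W(k)$, whose module of differentials is $\omega_G\otimes\omega_{G^\vee}$; see \cite{Illusie}. The prime $p=2$ is allowed.

Over ordinary rings, $p$-divisible groups and their duality are described by displays \cite{Zink,Lau,HL}. Lurie \cite{Ell1,Ell2} extends the notion of a $p$-divisible group to $E_\infty$-ring spectra and shows that $G_0$ has a universal deformation in that setting as well. Its base is a connective $E_\infty$-ring $R$ with $\pi_0R=B$, from which Morava $E$-theory is constructed when $G_0$ is a formal group of dimension one. The ring $R$ is obtained from a representability theorem. As far as we know, its higher homotopy has not been computed for any non-ordinary group. In this article we describe the cotangent complex of $R$ and compute its first higher homotopy group.

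Let $A$ be a connective $E_\infty$-ring. The cotangent complex of a $p$-divisible group $G$ over $A$ along the zero section, suitably completed, is an $A$-module $\Omega_G$. The group law makes it a module over $A\otimes\ZZ$, the tensor product being taken over the sphere spectrum $\Sph$. Our formula says that the deformations of $G$ are governed by the $p$-completion $\LL_G$ of
\begin{equation}
\label{EqStar}
\tag{$\star$}
\Omega_G\otimes_{A\otimes\ZZ}\Omega_{G^\vee}.
\end{equation}

To state the main result we need first order liftings of Frobenius. Put $\bar B=B/p$ and $P(x,y)=((x+y)^p-x^p-y^p)/p$. Following Saito \cite{Saito}, an \emph{FW-derivation} from $B$ to a $\bar B$-module $N$ is a map $w$ with
$$
w(x+y)=w(x)+w(y)-P(x,y)w(p),\qquad w(xy)=x^pw(y)+y^pw(x).
$$
The target of the universal one is denoted $\FW_B$. An FW-derivation gives a square zero extension $B_w$ of $\bar B$ by $N$ and two homomorphisms $\iota,\varphi_w:B\to B_w$ that lift the identity and the Frobenius of $\bar B$. The obstruction to lifting the Frobenius of $G_{\bar B}$ to a homomorphism $\iota^*G\to\varphi_w^*G$ is, in the universal case, a linear map
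$$
\kappa_G:\omega_G^{(p)}\otimes\omega_{G^\vee}\to\FW_B,
$$
where $\omega_G^{(p)}$ is the Frobenius pullback of $\omega_G/p$. By duality, $\kappa_{G^\vee}$ is the obstruction to lifting the Verschiebung. Let $V_G:\omega_G/p\to\omega_G^{(p)}$ be induced by the Verschiebung, let $h\in B$ lift its determinant, and let $a=\dim\Hom(\alpha_p,G_0)$. Finally let $\alpha_1$ be a generator of the group $\pi_{2p-3}\Sph_{(p)}\cong\ZZ/p$.

\begin{Thm*}
Let $R$ be the spectral deformation ring of $G_0$.
\begin{enumerate}
\item[(a)] We have $\pi_iR=0$ for $0<i<2p-3$, and there is a natural isomorphism
$$
\FW_B/(\Img\kappa_G+\Img\kappa_{G^\vee})\cong\pi_{2p-3}R,\qquad w(p)\mapsto\alpha_1.
$$
\item[(b)] For $i>0$ the homology group $H_i(R)=\pi_i(R\otimes\ZZ)$ is killed by a power of the ideal $(p,h)$. Moreover
$$
H_{2p-3}(R)\cong\Coker(V_G)\otimes_B\Coker(V_{G^\vee}),
$$
which needs exactly $a^2$ generators. In particular $R$ is flat over $\Sph$ if and only if $G_0$ is ordinary.
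\item[(c)] If $G_0$ is not ordinary, then $\alpha_1\in\Fm_B\cdot\pi_{2p-3}R$. If $a=1$, then $\pi_{2p-3}R$ is free of rank one over $\bar B$, and $\alpha_1$ is $h$ times a generator.
\end{enumerate}
\end{Thm*}

For example, on Lurie's moduli stack of strict elliptic curves over $\Sph$, the $p$-primary part of $\pi_{2p-3}\OOO$ is the sheaf of modular forms modulo $p$ of weight $p-1$, and $\alpha_1$ is the Hasse invariant. We also obtain a necessary and sufficient condition for a $p$-divisible group to lift to a ring spectrum with homotopy in degrees $0$ and $2p-3$.

The proof of \eqref{EqStar} starts from the object $G\otimes^L_\ZZ G^\vee$ through which the duality homomorphism of \cite{Lau} is defined. We identify the deformations of $G$ over $A\oplus M$ with the maps from this object to $\Sigma^2M$. These are maps of spectra and not of $\ZZ$-modules, which accounts for the ring $A\otimes\ZZ$. In degree $2p-2$ the formula reduces the theorem to a comparison of two natural maps $\omega_G^{(p)}\otimes\omega_{G^\vee}\to\FW_B$. Since ordinary groups are dense, such a map is determined by its effect on Serre--Tate coordinates.

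The existence of a cotangent complex for this moduli problem is due to Lurie, and the first step in the proof of \eqref{EqStar} is of the kind used for his Serre--Tate theorem in \cite{Ell1}. See \cite{Lawson} for a relation between his theory and displays, and \cite{Split} for a recent application. For one-dimensional formal groups, the action of $\ZZ$ on $\Omega_G$ is closely related to the ring maps studied by Schwede \cite{Schwede}. FW-derivations generalise the total $p$-derivations of \cite{DKRZ}, and $\kappa_G$ is a version of Buium's arithmetic Kodaira--Spencer class \cite{Buium}. It is well known that power operations give a lifting of Frobenius on a $p$-complete flat $\Sph$-algebra; cf.\ \cite{BMMS} Chapter IX. Thus a failure of flatness is to be expected, and the point of the theorem is its exact description. We do not compute $\pi_iR$ for $i>2p-3$ in the non-ordinary case, and we do not obtain a classification by linear algebra over arbitrary ring spectra.

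Section \ref{Se1} contains the precise form of \eqref{EqStar}, and section \ref{Se2} its proof and first consequences. In section \ref{Se3} we compare it with the maps $\kappa$, and in section \ref{Se4} we deduce the theorem. An appendix treats the cotangent complex of a power series ring.

\section{Statement of the main formula}
\label{Se1}

Throughout we put $r=2p-2$. A ring spectrum means a connective $E_\infty$-ring, and ordinary rings are regarded as ring spectra. Unadorned tensor products of spectra are over $\Sph$. We write $L_{A'/A}$ for the $E_\infty$-cotangent complex, $L_A=L_{A/\Sph}$, and $\hatL$ for the $p$-completion.

Let $A$ be a ring spectrum. A presheaf is a functor from connective $A$-algebras, of size bounded by a large cardinal, to spectra. For an $A$-module $N$ the presheaf $\OOO_N:A'\mapsto A'\otimes_AN$ is a sheaf for the finite flat topology.

\begin{Def}[\cite{Ell2} Definition 2.0.2]
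A $p$-divisible group over $A$ is a presheaf $G$ of connective $\ZZ$-modules such that $G[1/p]=0$, each $G[p^n]=\tau_{\geq0}\fib(p^n:G\to G)$ is represented by a finite flat $A$-algebra, and $p:G\to G$ is locally surjective for the finite flat topology.
\end{Def}

For an ordinary ring $A$ this is the usual notion. Let $\BT(A)$ be the space of $p$-divisible groups over $A$. For a connective $A$-module $M$ let $\Defo_G(M)$ be the fibre of $\BT(A\oplus M)\to\BT(A)$ over $G$. We use the following results of Lurie.

\begin{enumerate}
\item[(L1)] We have $\BT(A\oplus M)\simeq\BT(A)\times_{\BT(A\oplus\Sigma M)}\BT(A)$; see \cite{Ell2} \S3.2.
\item[(L2)] Every $G$ has a dual $p$-divisible group $G^\vee$, with $\ZZ$-linear equivalences
$$
G[p^n]\simeq\tau_{\geq0}\HHom(G^\vee[p^n],\gl)
$$
under which the inclusions are dual to multiplication by $p$; see \cite{Ell1} \S\S6.3, 6.6. Here $\HHom$ refers to presheaves of spectra, and $\gl$ is the spectrum of units.
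\item[(L3)] For $G_0$ over $k$ as in the introduction there is a noetherian ring spectrum $R$, with $\pi_0R$ complete local with residue field $k$, that represents the deformations of $G_0$ over all such ring spectra; see \cite{Ell2} Theorem 3.0.11. In particular $\pi_0R=B$.
\item[(L4)] If $n\geq1$ and $\pi_iA=0$ for $0<i<n$, then $L_{\pi_0A/A}$ is $(n+1)$-connective, and $\pi_{n+1}L_{\pi_0A/A}\cong\pi_nA$ naturally; see \cite{HA} Theorem 7.4.3.1.
\end{enumerate}

Let $\CCC$ be the smallest stable subcategory of presheaves that is closed under colimits and contains $\Sigma^\infty_+\Spec C$ for all finite flat $A$-algebras $C$.

\begin{Lemma}
\label{LeH}
The category $\CCC$ is closed under tensor products. It contains the constant presheaves and the $p$-divisible groups. There is a symmetric monoidal functor $\HHH$ from $\CCC$ to $A$-modules, compatible with colimits and base change, such that
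$$
\Map_A(\HHH(X),N)\simeq\Map(X,\OOO_N).
$$
\end{Lemma}

\begin{proof}
The generators are closed under tensor products and include the unit. A connective spectrum $E$ is the colimit of $\Sigma^{-m}\Sigma^\infty$ of the $m$-fold bar constructions on $\Omega^\infty E$. Hence $G[p^n]$ lies in $\CCC$, and so does $G=\varinjlim G[p^n]$. For $X=\Sigma^\infty_+\Spec C$ the dual module $C^\vee$ has the required property, so $\HHH$ exists on $\CCC$ and preserves colimits. Since $N\mapsto\OOO_N$ is lax symmetric monoidal, $\HHH$ is oplax symmetric monoidal. The structure maps and the base change maps are equivalences on generators, hence in general.
\end{proof}

In particular $\HHH(\ZZ)=A\otimes\ZZ$, and $\HHH(G)$ is a module over this ring.

\begin{Def}
Let $\Omega_G$ be the $p$-completion of $\Sigma^{-1}\HHH(G^\vee)$, and let $\LL_G$ be the $p$-completion of $\Omega_G\otimes_{A\otimes\ZZ}\Omega_{G^\vee}$.
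\end{Def}

\begin{Thm}
\label{Thm1}
Let $G$ be a $p$-divisible group over a ring spectrum $A$, with zero section $0$. Then $\Omega_G\simeq\varprojlim_n0^*L_{G[p^n]/A}$. For every connective $A$-module $M$ there is a natural equivalence
$$
\Defo_G(M)\simeq\Map(G\otimes_\ZZ G^\vee,\Sigma^2\OOO_M).
$$
If $M$ is $p$-complete, this space is $\Map_A(\LL_G,M)$.
\end{Thm}

The transition maps in the limit are surjective on $\pi_0$, so $\Omega_G$ and $\LL_G$ are connective. Pulling back $G$ along derivations $A\to A\oplus M$ therefore defines, by the Yoneda lemma, a Kodaira--Spencer map
$$
\ks:\LL_G\to\hatL_A,
$$
which is natural in the pair $(A,G)$.

\section{Proof of the main formula}
\label{Se2}

\subsection{The general case}

For a presheaf $X$ and a connective $A$-module $N$ define the presheaf $T_X(N)$ by the canonical splitting
$$
X(A'\otimes_A(A\oplus N))=X(A')\oplus T_X(N)(A').
$$
For example $T_{\gl}(N)=\OOO_N$.

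\begin{Lemma}
\label{LeAut}
We have $\Defo_G(M)\simeq\Map_\ZZ(G,T_G(\Sigma M))$.
\end{Lemma}

\begin{proof}
Let $D=A\oplus\Sigma M$. By (L1), $\Defo_G(M)$ is the loop space of $\Defo_G(\Sigma M)$, that is, the space of automorphisms of $G_D$ which lift the identity of $G$. Every endomorphism that lifts the identity is an automorphism, because $G[p^n]$ is flat and $\pi_0D=\pi_0A$. By adjunction, an endomorphism of $G_D$ is a $\ZZ$-linear map from $G$ to $G(-\otimes_AD)=G\oplus T_G(\Sigma M)$. Its reduction over $A$ is the first component.
\end{proof}

\begin{Lemma}
\label{LeT}
For $p$-divisible groups $G'$ and $G$ over $A$ we have
$$
\Map_\ZZ(G',T_G(N))\simeq\Map(G'\otimes_\ZZ G^\vee,\Sigma\OOO_N).
$$
\end{Lemma}

\begin{proof}
By (L2) and the same adjunction,
\begin{equation}
\label{EqT}
T_{G[p^n]}(N)\simeq\tau_{\geq0}\HHom(G^\vee[p^n],\OOO_N).
\end{equation}
The cofibre of the natural map
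\begin{equation}
\label{EqCof}
\Sigma G^\vee[p^n]\to G^\vee/p^n
\end{equation}
is the discrete presheaf $(\pi_0G^\vee)/p^n$. It is locally zero, so \eqref{EqCof} induces an equivalence on maps into $\OOO_N$. Let $E=\HHom(G^\vee,\Sigma\OOO_N)$, which is a $\ZZ$-module through $G^\vee$. Then \eqref{EqT} says that $T_{G[p^n]}(N)\simeq\tau_{\geq0}\fib(p^n:E\to E)$, compatibly in $n$. In the colimit we get
$$
T_G(N)\simeq\tau_{\geq0}\fib(E\to E[1/p]).
$$
Since $G'$ is connective and $G'[1/p]=0$, maps from $G'$ to this presheaf are the same as maps from $G'$ to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Evaluate \eqref{EqT} at $A$. The two sides are corepresented by the connective modules $0^*L_{G[p^n]/A}$ and $\HHH(G^\vee[p^n])$, and the latter is $\Sigma^{-1}\HHH(G^\vee)/p^n$ by \eqref{EqCof}. This gives the first assertion. The second follows from Lemmas \ref{LeAut} and \ref{LeT}. The third holds because $\HHH(G\otimes_\ZZ G^\vee)=\HHH(G)\otimes_{A\otimes\ZZ}\HHH(G^\vee)$ by Lemma \ref{LeH}.
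\end{proof}

\subsection{The ordinary case}

Write $\mu=\mu_{p^\infty}$. By definition $\Omega_\mu$ is the $p$-completion of $A\otimes\ZZ$, while $\Omega_{\QQ_p/\ZZ_p}=0$ by Theorem \ref{Thm1}. We call $\mu^d\times(\QQ_p/\ZZ_p)^c$ the split group. It is defined over $\Sph$, so its Kodaira--Spencer map is zero.

Let $U=\ZZ[q_{ij}^{\pm1}]$ with $1\leq i\leq d$ and $1\leq j\leq c$, and view $\Gm=\Spec\ZZ[q^{\pm1}]$ as a functor on connective $\ZZ$-algebras. A point of $\Spec U$ is a homomorphism $q:\ZZ^c\to\Gm^d$. Push out the sequence of sheaves $\ZZ^c\to\ZZ[1/p]^c\to(\QQ_p/\ZZ_p)^c$ along $q$, and let $G_q$ be the $p$-power torsion of the result. Each $G_q[p^n]$ is a disjoint union of $\mu_{p^n}^d$-torsors, so $G_q$ is a $p$-divisible group. For $q=1$ it is the split group.

\begin{Prop}
\label{PrOrd}
The map $\LL_{G_q}\to\hatL_U\to\hatL_{U/\ZZ}$ becomes an equivalence after $p$-completed base change to the point $q=1$.
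\end{Prop}

\begin{proof}
Let $G$ be the split group over $\ZZ$ and let $M$ be a $p$-complete connective $\ZZ$-module. Let $T$ be the value of $T_{\Gm}(\Sigma M)$ at $\ZZ$. We must show that $q\mapsto G_q$ induces an equivalence from the loop space of $T^{cd}$ to the loop space of $\Defo_G(\Sigma M)$.

By Lemma \ref{LeAut} the latter is $\Map_\ZZ(G,T_G(\Sigma M))$. We have $T_{\QQ_p/\ZZ_p}=0$. Since $\Omega_{\QQ_p/\ZZ_p}=0$, Lemma \ref{LeT} shows that the factor $\mu^d$ of the source contributes nothing. What remains is $\Map_\ZZ(\QQ_p/\ZZ_p,T)^{cd}$.

A loop in $T$ is a map $\Sigma\ZZ\to T$. By the construction of $G_q$ as a pushout, it acts on the split group, up to sign, through its composition with $\QQ_p/\ZZ_p\to\Sigma\ZZ$. Composition with this map is an equivalence because $T$ is $p$-complete.
\end{proof}

\subsection{Calculation in low degrees}

A \emph{power series ring} means a ring $W(k)[[t_1,\ldots,t_n]]$ where $k$ is any perfect field of characteristic $p$. We consider pairs $(B,G)$ of a power series ring and a $p$-divisible group over it. A morphism $(B,G)\to(B',G')$ is a ring homomorphism $g:B\to B'$, not necessarily local, together with an isomorphism $g^*G\cong G'$.

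\begin{Lemma}
\label{LeOmega}
The homotopy groups of $\Omega_G$ are finitely generated over $B$ and vanish in degrees $0<i<r$. Naturally in $(B,G)$ we have $\pi_0\Omega_G=\omega_G$ and $\pi_r\Omega_G=\omega_G^{(p)}$.
\end{Lemma}

\begin{proof}
Let $\Spf C$ with $C=B[[x_1,\ldots,x_d]]$ be the connected part of $G$, and let $E$ be the $p$-completion of $B\otimes_CL_{C/B}$. The map $[p^n]:C\to C$ is finite flat, and its fibre at zero is the identity component of $G[p^n]$. Thus we have compatible cofibre sequences
$$
E\xrightarrow{[p^n]}E\to0^*L_{G[p^n]/B}.
$$
By Proposition \ref{PrA} the analogue of $E$ for $C\widehat\otimes_BC$ is $E\oplus E$, so $[p]$ acts on $E$ as multiplication by $p$. In the limit we get $E\simeq\Omega_G$.

The $p$-completion of $B\otimes_CL_C$ is $\hatL_B\oplus E$. Hence Proposition \ref{PrA} gives the finiteness, the vanishing and the value of $\pi_0$. It also shows that $\pi_rE$ is free over $\bar B$ on the $w(x_i)$. By \eqref{EqW}, for $f$ in the augmentation ideal the class of $w(f)$ is $\sum(\partial f/\partial x_i)(0)^pw(x_i)$, so $1\otimes df\mapsto w(f)$ identifies $\omega_G^{(p)}$ with $\pi_rE$. This is natural because a morphism of pairs induces a homomorphism $C\to C'$.
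\end{proof}

\begin{Prop}
\label{PrLow}
The homotopy groups of $\LL_G$ are finitely generated over $B$ and vanish in degrees $0<i<r$. We have $\pi_0\LL_G=\omega_G\otimes\omega_{G^\vee}$, and $\pi_r\LL_G$ is the sum of the images of the two product maps
\begin{equation}
\label{EqProd}
\omega_G^{(p)}\otimes\omega_{G^\vee}\to\pi_r\LL_G\leftarrow\omega_G\otimes\omega_{G^\vee}^{(p)}.
\end{equation}
For the split group each of them is surjective.
\end{Prop}

\begin{proof}
The ring $\Lambda=B\otimes\ZZ$ has finitely generated homotopy groups, with $\pi_0\Lambda=B$ and $\pi_i\Lambda=0$ for $0<i<r$. So the tensor product \eqref{EqStar} has finitely generated homotopy groups and is already $p$-complete. Choose maps $Q\to\Omega_G$ and $Q'\to\Omega_{G^\vee}$ from free $\Lambda$-modules that are bijective on $\pi_0$. Their cofibres $K$ and $K'$ are $r$-connective by Lemma \ref{LeOmega}. Let $X$ be the pushout of
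$$
\Omega_G\otimes_\Lambda Q'\leftarrow Q\otimes_\Lambda Q'\to Q\otimes_\Lambda\Omega_{G^\vee}.
$$
The cofibre $K\otimes_\Lambda K'$ of $X\to\LL_G$ is $2r$-connective, so we may replace $\LL_G$ by $X$ in degrees at most $r$. The assertions now follow from the Mayer--Vietoris sequence. For the split group we have $K=K'=0$.
\end{proof}

By Proposition \ref{PrA} we have $\pi_r\hatL_B=\FW_B$. Composing \eqref{EqProd} with $\pi_r(\ks)$ we get natural maps
$$
\theta:\omega_G^{(p)}\otimes\omega_{G^\vee}\to\FW_B,\qquad
\theta':\omega_G\otimes\omega_{G^\vee}^{(p)}\to\FW_B.
$$

\section{Frobenius and Verschiebung}
\label{Se3}

Let $(B,G)$ be a pair as above. For an FW-derivation $w:B\to N$ put
$$
B_w=(B\oplus N)/\{(px,-xw(p))\mid x\in B\}.
$$
This is a square zero extension of $\bar B$ by $N$. The axioms for $w$ say that
$$
\varphi_w(x)=(x^p,w(x))
$$
is a ring homomorphism $B\to B_w$. Let $\iota(x)=(x,0)$.

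Given two $p$-divisible groups $G_1,G_2$ over $B_w$, the obstruction to lifting a homomorphism $f:G_{1,\bar B}\to G_{2,\bar B}$ is an element of $\Lie G_2\otimes\Lie G_1^\vee\otimes N$, functorial in all data \cite{Messing,Illusie}.

\begin{Def}
Let $\kappa_G:\omega_G^{(p)}\otimes\omega_{G^\vee}\to\FW_B$ be the obstruction to lifting the Frobenius of $G_{\bar B}$ to $\iota^*G\to\varphi_w^*G$, where $w$ is the universal FW-derivation.
\end{Def}

The map $\kappa_G$ is natural in $(B,G)$, and it vanishes for the split group. By \eqref{EqW}, the quotient of $\FW_B$ by $w(p)$ is the Frobenius pullback $\Omega_{\bar B}^{(p)}$ of the module of differentials of $\bar B$. Let $\gamma:\omega_G\otimes\omega_{G^\vee}\to\Omega_{\bar B}$ be the classical Kodaira--Spencer map. Then
\begin{equation}
\label{EqKappa}
\kappa_G\equiv\pm\gamma^{(p)}\circ(1\otimes V_{G^\vee})\quad\text{modulo }w(p).
\end{equation}
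Indeed, for this quotient we have $B_w=\bar B\oplus\Omega_{\bar B}^{(p)}$, the group $\iota^*G$ is the constant deformation, and $\varphi_w^*G$ is the deformation of $G^{(p)}$ with class $\gamma^{(p)}$. The obstruction to lifting a homomorphism $f$ with constant source is, up to sign, the image of the class of the target under $1\otimes\Lie(f^\vee)$. Finally, the dual of the Frobenius of $G$ is the Verschiebung of $G^\vee$.

\begin{Lemma}
\label{LeGen}
Let $(B,G)$ be a universal deformation, and let $\Fp$ be a prime of $B$ containing $p$ at which $G$ is ordinary. There is a morphism $g:(B,G)\to(B',G')$ to the universal deformation of a split group such that $g^{-1}(\Fm_{B'})=\Fp$ and such that $g$ induces isomorphisms $B'\otimes_B\Omega_{\bar B}\cong\Omega_{\bar B'}$ and $B'\otimes_B\FW_B\cong\FW_{B'}$.
\end{Lemma}

\begin{proof}
Let $K$ be an algebraic closure of the residue field of $\Fp$. The Frobenius lift $t_i\mapsto t_i^p$ of $B$ determines a lift $B\to W(K)$ of $B\to K$. Let $g$ be the composition
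$$
B\xrightarrow{t_i\mapsto t_i+s_i}B[[s_1,\ldots,s_n]]\to W(K)[[s_1,\ldots,s_n]]=B'.
$$
It sends $dt_i$ to $ds_i$, and by \eqref{EqW} it sends $w(t_i)$ to $w(s_i)$ plus a multiple of $w(p)$. This gives the two isomorphisms. The Kodaira--Spencer map of $G'=g^*G$ is then bijective, so $G'$ is the universal deformation of $G_K$, which is split.
\end{proof}

The lemma applies to $\Fp=(p)$ because the generic fibre of $G_{\bar B}$ is ordinary \cite{Oort}. In that case $\FW_B\to\FW_{B'}$ is injective.

Fix $c,d\geq1$. Over $B_0=\ZZ_p[[q_{ij}-1]]$ the group $G_q$ is the universal deformation of the split group over $\FF_p$; see \cite{Katz}. Let $x_i$ and $y_j$ be the standard bases of $\omega_{G_q}$ and $\omega_{G_q^\vee}$, and put $\ell_{ij}=q_{ij}^{-p}w(q_{ij})$. Together with $w(p)$, the $\ell_{ij}$ form a basis of $\FW_{B_0}$.

\begin{Lemma}
\label{LeUnique}
Let $\nu:\omega_G^{(p)}\otimes\omega_{G^\vee}\to\FW_B$ be a linear map, defined and natural for all pairs $(B,G)$ of dimension $d$ and codimension $c$, which vanishes for the split group over $\ZZ_p$. Then there is a scalar $\lambda(\nu)\in\FF_p$ such that
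$$
\nu(x_i^{(p)}\otimes y_j)=\lambda(\nu)\,\ell_{ij}
$$
for $(B_0,G_q)$. If $\lambda(\nu)=0$, then $\nu$ vanishes for every universal deformation.
\end{Lemma}

\begin{proof}
The group $\GL_d(\ZZ_p)\times\GL_c(\ZZ_p)$ acts on $(B_0,G_q)$. The multiplicative $\ZZ_p$-module generated by the $q_{ij}$ is equivariantly isomorphic to the span of the $x_i\otimes y_j$, and $q\mapsto q^{-p}w(q)$ is a homomorphism. So the $\FF_p$-spans of the $x_i^{(p)}\otimes y_j$ and of the $\ell_{ij}$ carry the same absolutely irreducible representation of $\GL_d(\FF_p)\times\GL_c(\FF_p)$.

It follows that each matrix entry $f\in\bar B_0$ of $\nu$ is fixed by the substitutions $q_{ij}\mapsto q_{ij}^{1+p^m}$ for $m\geq1$. Such an $f$ is constant. Otherwise we can extract $p$-th roots until $df\neq0$. By Taylor's formula,
$$
\sum_{i,j}q_{ij}\frac{\partial f}{\partial q_{ij}}\,(q_{ij}-1)^{p^m}
$$
then has order at least $2p^m$, which is false for large $m$.

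Specialising to $q=1$ kills the $\ell_{ij}$ and preserves $w(p)$, so the coefficients of $w(p)$ vanish. The remaining constant matrix is a scalar by Schur's lemma.

Assume that $\lambda(\nu)=0$. The pair $(B',G')$ of Lemma \ref{LeGen} receives a morphism from $(B_0,G_q)$, so $\nu$ vanishes for it. Taking $\Fp=(p)$ we conclude that $\nu$ vanishes for $(B,G)$.
\end{proof}

\begin{Prop}
\label{PrComp}
If $(B,G)$ is a universal deformation, the image of $\pi_r(\ks)$ in $\FW_B$ is $\Img\kappa_G+\Img\kappa_{G^\vee}$.
\end{Prop}

\begin{proof}
If $cd=0$, both sides are zero. Otherwise Lemma \ref{LeUnique} applies to $\kappa_G$ and to $\theta$. We have $\lambda(\kappa_G)\neq0$ by \eqref{EqKappa}, because $\gamma^{(p)}$ and $V_{G^\vee}$ are bijective for $(B_0,G_q)$. By Propositions \ref{PrOrd} and \ref{PrLow}, at the point $q=1$ the map $\theta$ is surjective modulo $w(p)$, so $\lambda(\theta)\neq0$ as well. Hence $\theta$ is a non-zero multiple of $\kappa_G$ for every universal deformation. With the roles of $G$ and $G^\vee$ exchanged, the same argument shows that $\theta'$ is a non-zero multiple of $\kappa_{G^\vee}$. Now apply Proposition \ref{PrLow}.
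\end{proof}

\section{The spectral deformation ring}
\label{Se4}

Let $G_0$, $(B,G)$ and $R$ be as in the introduction. If $N$ is a finitely generated $B$-module, (L3) applied to $B\oplus\Sigma^nN$ and Theorem \ref{Thm1} give
\begin{equation}
\label{EqExt}
\Ext^n_B(B\otimes_RL_R,N)\cong\Ext^n_B(\LL_G,N),
\end{equation}
compatibly with the maps from $\Ext^n_B(L_B,N)$. Let $X$ be $\LL_G$ or $\hatL_B$. Since $\pi_0X$ is free, Propositions \ref{PrLow} and \ref{PrA} imply
\begin{equation}
\label{EqGap}
\Ext_B^n(X,N)=0\quad\text{for }0<n<r,\qquad\Ext^r_B(X,N)=\Hom_B(\pi_rX,N).
\end{equation}
We write $e:\pi_0\to\pi_{r-1}$ for the power operation of the appendix.

\begin{proof}[Proof of the Theorem, part (a)]
Let $1\leq n\leq r-1$ and assume that $\pi_iR=0$ for $0<i<n$. By (L4) we have $\Hom(\pi_nR,N)=\Ext^{n+1}(L_{B/R},N)$. The cofibre sequence $B\otimes_RL_R\to L_B\to L_{B/R}$, together with \eqref{EqExt} and \eqref{EqGap}, gives an exact sequence
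$$
0\to\Hom(\pi_nR,N)\to\Ext^{n+1}(\hatL_B,N)\xrightarrow{\ks^*}\Ext^{n+1}(\LL_G,N).
$$
For $n<r-1$ the middle term vanishes. Since $\pi_nR$ is finitely generated, it is zero. For $n=r-1$ the sequence says that $\pi_{r-1}R$ is the cokernel of $\pi_r(\ks)$, which is given by Proposition \ref{PrComp}.

The resulting map $\FW_B\to\pi_rL_{B/R}=\pi_{r-1}R$ sends $w(f)$ to $e(f)$, by the naturality of (L4) for the map $\Sph_{(p)}\{t\}\to R$ defined by $f$. In particular $w(p)$ maps to $\alpha_1$.
\end{proof}

\begin{proof}[Proof of part (b)]
The cofibre of $\Sph_{(p)}\to\ZZ_{(p)}$ is $r$-connective, and its bottom homotopy group corresponds to $\alpha_1$. Thus $H_{r-1}(R)=\pi_{r-1}R/B\alpha_1$. As $\gamma^{(p)}$ is bijective, part (a) and \eqref{EqKappa} for $G$ and $G^\vee$ identify this module with the quotient of $\omega_G^{(p)}\otimes\omega_{G^\vee}^{(p)}$ by the images of $1\otimes V_{G^\vee}$ and $V_G\otimes1$. That is the asserted tensor product. At the closed point both factors have dimension $a$.

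Let $K=L_{B/R\otimes\ZZ}$. The composition
$$
\LL_G\to\hatL_{B/\ZZ}\to K
$$
is canonically zero because $G$ is defined over $R$. All three modules have finitely generated homotopy groups. By \eqref{EqExt} for $N=k$ and Nakayama's lemma, this is a cofibre sequence.

Let $\Fp$ be a prime of $B$ that does not contain $(p,h)$. We claim that $K_\Fp=0$. If $p\notin\Fp$, note that after inverting $p$ the first two terms are discrete, and the map between them is bijective since $G$ is universal. If $p\in\Fp$, take $B\to B'$ as in Lemma \ref{LeGen}. The algebraic cotangent complex of $\bar B\to\bar B'$ vanishes, so $\hatL_{B'/B}=0$ as in the appendix. Hence $B'\otimes_BK$ is the cofibre of $\LL_{G'}\to\hatL_{B'/\ZZ}$. It vanishes at the closed point of $B'$ by Proposition \ref{PrOrd}, and the claim follows from Nakayama's lemma.

By (L4) the localisation of $R\otimes\ZZ$ at $\Fp$ is therefore discrete. Since $H_i(R)$ is finitely generated, it is killed by a power of $(p,h)$ for $i>0$. Finally, $R$ is flat over $\Sph$ if and only if $R\otimes\ZZ$ is discrete and torsion free. This holds if $G_0$ is ordinary, because then $h$ is a unit. It fails otherwise, because then $a\neq0$.
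\end{proof}

\begin{proof}[Proof of part (c)]
Assume that $\alpha_1\notin\Fm_B\pi_{r-1}R$. By part (a) there is an FW-derivation $w:B\to k$ with $w(p)=1$ that kills the image of $\kappa_G$. Setting the variables of $B$ to zero gives a homomorphism $B_w\to W_2(k)$. So the Frobenius of $G_0$ lifts to a homomorphism $f:G_1\to G_2$ over $W_2(k)$.

Let $\eta$ be an invariant differential on the formal group of $G_2$. Then $p^{-1}f^*\eta$ is an invariant differential on the formal group of $G_0$, and its image under the Cartier operator is $\eta$ modulo $p$; see \cite{DI} \S2. On invariant differentials the Cartier operator is $V_{G_0}$. Hence $V_{G_0}$ is surjective, and $G_0$ is ordinary.

Now let $a=1$. By what was just shown and by part (b), the module $\pi_{r-1}R$ is cyclic over $\bar B$. Over the ring $B'$ of Lemma \ref{LeGen} for $\Fp=(p)$, the images of $\kappa_G$ and $\kappa_{G^\vee}$ are both spanned by the $\ell_{ij}$. So $\pi_{r-1}R$ has generic rank one and is therefore free. The determinants of $V_G$ and $V_{G^\vee}$ generate the same ideal, as both define the locus where the Hodge and conjugate filtrations are not complementary. Thus $\pi_{r-1}R/B\alpha_1\cong\bar B/h$ by part (b), as required.
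\end{proof}

\begin{Cor}
Let $A$ be a ring spectrum as in \textup{(L3)} with homotopy only in degrees $0$ and $2p-3$. Let $g:B\to\pi_0A$ classify a deformation of $G_0$, and let $w=e\circ g$. Then $g^*G$ lifts to $A$ if and only if the Frobenius and the Verschiebung of $G_{\bar B}$ both lift to homomorphisms between $\iota^*G$ and $\varphi_w^*G$.
\end{Cor}

\begin{proof}
Let $N=\pi_{r-1}A$; the values of $w$ lie in its $p$-torsion. The ring $A$ is the square zero extension of $\pi_0A$ given by $L_{\pi_0A}\to L_{\pi_0A/A}\to\Sigma^rN$. The pullback of this class to $\Ext^r(L_B,N)=\Hom(\FW_B,N)$ is $w$, as in the proof of part (a). The map $R\to\pi_0A$ lifts to $A$ if and only if the class vanishes in $\Ext^r(B\otimes_RL_R,N)$. By (L3) for $\pi_0A\oplus\Sigma^rN$ and Theorem \ref{Thm1}, this group is $\Hom(\pi_r\LL_G,N)$. So by Proposition \ref{PrComp} the condition is that $w$ kills the images of $\kappa_G$ and $\kappa_{G^\vee}$.
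\end{proof}

Let $(\MMM,\OOO)$ be the moduli stack of strict elliptic curves over $\Sph$. By \cite{Ell1} Theorem 2.4.1 it is locally almost of finite presentation, so the $\pi_i\OOO$ are coherent sheaves on the usual moduli stack over $\ZZ$.

\begin{Cor}
For $i>0$ the sheaf $\pi_i\OOO$ is supported over the primes $p$ with $2p-3\leq i$. The $p$-primary part of $\pi_{2p-3}\OOO$ is isomorphic to $\omega^{p-1}/p$ in such a way that $\alpha_1$ corresponds to the Hasse invariant. In particular $\pi_1\OOO\cong\omega/2$.
\end{Cor}

\begin{proof}
By the Serre--Tate theorem of \cite{Ell1} \S7, the completion of $\MMM$ at an $\bar\FF_p$-point is the spectral deformation ring of the $p$-divisible group of the curve. The support of a coherent sheaf is determined by its closed points, so the first assertion follows from part (a). By parts (b) and (c), the $p$-primary part of $\pi_{2p-3}\OOO$ is an invertible sheaf on the fibre over $\FF_p$, and its section $\alpha_1$ has the same divisor as the Hasse invariant.
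\end{proof}

\appendix

\section{The cotangent complex of a power series ring}

We first recall a power operation; cf.\ \cite{BMMS} Chapter V. By the Kahn--Priddy theorem \cite{KP} there is a class $\beta\in\pi_{r-1}\Sigma^\infty BC_p$ whose transfer is $-\alpha_1$. For a $p$-local ring spectrum $A$ and $x\in\pi_0A$, let $e(x)\in\pi_{r-1}A$ be the image of $\beta$ under the total $p$-th power $\Sigma^\infty_+B\Sigma_p\to A$ of $x$. Localised at $p$, the spectrum $\Sigma^\infty B\Sigma_n$ is zero for $n<p$. For $n\geq p$ it is $(r-1)$-connective, and its bottom group is $\ZZ/p$ and comes from $\Sigma_p$; see \cite{CLM} Chapter I.

\begin{Lemma}
\label{LeE}
The map $e$ is an FW-derivation with $e(p)=\alpha_1$.
\end{Lemma}

\begin{proof}
Clearly $pe=0$ and $e(1)=0$. The total power is multiplicative, and a product of two reduced cohomology classes of $B\Sigma_p$ vanishes on $\pi_{r-1}$ for connectivity reasons. This gives the product rule. On $BC_p$, the total power of $x+y$ is the sum of those of $x$ and $y$ and of $P(x,y)$ times the transfer. So $e(x+y)=e(x)+e(y)-P(x,y)\alpha_1$. By induction $e(n)=\frac{n-n^p}{p}\alpha_1$, whence $e(p)=\alpha_1$.
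\end{proof}

Let $C=W(k)[[t_1,\ldots,t_n]]$ be a power series ring. Let $\varphi$ be the Frobenius lift with $\varphi(t_i)=t_i^p$, and put $\delta(f)=(\varphi(f)-f^p)/p$. Every FW-derivation of $C$ satisfies
\begin{equation}
\label{EqW}
w(f)=\delta(f)w(p)+\sum_i(\partial f/\partial t_i)^pw(t_i).
\end{equation}
Indeed, both sides are FW-derivations with the same value at $p$. Their difference is thus a Frobenius-linear derivation of $C/p$, and it vanishes on the $p$-basis $t_1,\ldots,t_n$. It follows that $\FW_C$ is free over $C/p$ on $w(p)$ and the $w(t_i)$.

\begin{Prop}
\label{PrA}
Let $Z=\ZZ_{(p)}[t_1,\ldots,t_n]$. Then $\hatL_C\simeq C\otimes_ZL_Z$. The homotopy groups of this module are finitely generated, and they are torsion in positive degrees. Moreover $\pi_0\hatL_C$ is free on the $dt_i$, we have $\pi_i\hatL_C=0$ for $0<i<r$, and $\pi_r\hatL_C\cong\FW_C$ naturally for all homomorphisms of power series rings.
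\end{Prop}

\begin{proof}
The algebraic cotangent complex of a homomorphism of ordinary rings is obtained from the $E_\infty$-cotangent complex by base change along a map of connective associative ring spectra that is bijective on $\pi_0$; see \cite{SAG} \S25.3. So one vanishes if the other does. This applies to $Z/p\to C/p$, which is flat and relatively perfect, and gives $\hatL_{C/Z}=0$. The ring $Z$ is almost of finite presentation over $\Sph_{(p)}$ by \cite{HA} Proposition 7.2.4.31, so $L_Z$ has finitely generated homotopy groups. Therefore $\hatL_C\simeq C\otimes_ZL_Z$.

Let $A=\Sph_{(p)}\{t_1,\ldots,t_n\}$ be the free $E_\infty$-algebra. Then $\pi_0A=Z$, and $A\to Z$ is a rational equivalence. The facts about symmetric groups recalled above show that $\pi_iA=0$ for $0<i<r-1$. They also show that $\pi_{r-1}A$ is free over $Z/p$ on $\alpha_1$ and the $e(t_i)$; note that $e\neq0$ by Lemma \ref{LeE}. Now (L4) and the cofibre sequence
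$$
Z^n=Z\otimes_AL_A\to L_Z\to L_{Z/A}
$$
give the homotopy groups of $L_Z$ below degree $r$ and an isomorphism $\pi_rL_Z\cong\pi_{r-1}A$.

For $f\in C$ let $w(f)\in\pi_r\hatL_C$ be the image of $e(t)$ under the map induced by $\ZZ_{(p)}[t]\to C$, $t\mapsto f$. This is natural in $C$. Homomorphisms of polynomial rings lift to the free $E_\infty$-algebras, so $w$ is an FW-derivation by Lemma \ref{LeE}. The induced map $\FW_C\to\pi_r\hatL_C$ sends the basis $w(p),w(t_i)$ to the basis $\alpha_1,e(t_i)$.
\end{proof}

\end{document}
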